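\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{notation}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title[Endpoint estimates for dilated averages]{Endpoint and Mixed Norm $L^p$ Improving for Dilated Averages over Polynomial Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hickman found the $L^p_x-L^q_{x,r}$ bounds for convolution with the dilates of affine arc-length measure on a polynomial curve in $\R^d$, apart from a strong-type endpoint which was left open for $d\geq3$. That endpoint is proved here, uniformly over curves of a given degree and globally in the dilation parameter. More generally, for $d\geq 3$ all the $L^p_x-L^s_rL^q_x$ estimates are determined, including every boundary case. The critical inequality is from $L^{d+1}_x$ to $L^{d+1}_rL^{d(d+1)/(d-2)}_x$. The proof combines Guth's visibility lemma with a bilinear decomposition and, in three dimensions, an incidence estimate.
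\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $P\colon\R\to\R^d$ be a polynomial curve whose torsion $L:=\det(P',\dots,P^{(d)})$ is not identically zero. Put $D:=d(d+1)/2$ and $\lambda:=|L|^{1/D}$, so that $\lambda(t)\ud t$ is affine arc-length measure, and define
\[
A_Pf(x,r):=\int_\R f(x-rP(t))\lambda(t)\ud t .
\]
Write $A_P^{\mathrm c}$ for the operator obtained by restricting $t$ to a compact interval of positive length. Hickman \cite{H} asked for which exponents such operators satisfy
\begin{equation}\label{mixed}
\big\|\,\|Af(\cdot,r)\|_{L^q(\R^d)}\big\|_{L^s([1,2])}\leq C\|f\|_{L^p(\R^d)} .
\end{equation}
The closest earlier results are as follows.

\begin{itemize}
\item The case $s=\infty$ concerns a single average. Following Christ \cite{C} and Dendrinos, Laghi and Wright \cite{DLW}, Stovall \cite{St} proved that $A_P$ satisfies \eqref{mixed} for
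\begin{equation}\label{stovall}
s=\infty,\qquad \frac1p-\frac1q=\frac1D,\qquad p_2:=\frac{d(d+1)}{d^2-d+2}\leq p\leq\frac{d+1}2,
\end{equation}
with a constant depending only on $d$ and $\deg P$.
\item For $s=q$, the main theorem of \cite{H} gives uniform bounds on the same scaling line for $p_2\leq p<d$. At $p=d$ it gives a restricted weak-type bound. The strong-type bound was known for $d=2$ \cite{Gr13} and was left open for $d\geq3$.
\item In the plane, more general curves and mixed norms are studied in \cite{LLLY,LLY}, and weighted variants in \cite{PW}. The case $q=\infty$ corresponds to Wolff's circular maximal function \cite{W}.
\item For non-degenerate curves, sharp local smoothing and maximal estimates are now available \cite{KLO,GMO,GOS,BDH}. The frequency-localised bounds behind them carry $\varepsilon$-losses and curve-dependent constants, so they do not yield uniform estimates on the line $1/p-1/q=1/D$.
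\end{itemize}

The first result supplies the missing endpoint, in a form which allows all dilations at once.

\begin{thm}\label{endpoint}
For every $d\geq2$,
\[
\big\||r|^{1/d}A_Pf\big\|_{L^{d(d+1)/(d-1)}(\R^d\times\R)}\leq C\|f\|_{L^d(\R^d)},
\]
where $C$ depends only on $d$ and $\deg P$.
\end{thm}

This estimate turns out not to be extremal among mixed norm inequalities. The main theorem settles \eqref{mixed} completely for $d\geq3$.

\begin{thm}\label{main}
Let $d\geq3$ and $1\leq p,q,s\leq\infty$.
\begin{enumerate}[i)]
\item $A_P^{\mathrm c}$ satisfies \eqref{mixed} if and only if
\begin{equation}\label{range}
0\leq\frac1p-\frac1q\leq\frac1D,\quad \frac{d-1}q\geq\frac dp-1,\quad \frac dq+\frac1s\geq\frac{d-1}p,\quad \frac dq\geq\frac{d-2}p .
\end{equation}
\item $A_P$ satisfies \eqref{mixed} if and only if
\[
\frac1p-\frac1q=\frac1D,\qquad p_2\leq p\leq d+1,\qquad \frac1p+\frac1s\geq\frac2{d+1}.
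\]
In this case the constant depends only on $d$ and $\deg P$.
\end{enumerate}
\end{thm}

The positive assertions follow by interpolation from \eqref{stovall}, the trivial bounds and one new inequality.

\begin{prop}\label{vertex}
For $d\geq3$, the operator $A_P$ satisfies \eqref{mixed} with $p=s=d+1$ and $q=d(d+1)/(d-2)$, with a constant depending only on $d$ and $\deg P$.
\end{prop}

The proposition is false for $d=2$; see Section \ref{final}. In this respect it resembles the endpoint Strichartz estimate of Keel and Tao \cite{KT}.

The refinement method used in \cite{H} is replaced here by Guth's visibility lemma \cite{Gu}, as developed by Zhang \cite{Z} and put in continuous form by Gressman \cite{Gr}. The exponents of Theorem \ref{endpoint} lie on the scaling line considered in \cite{Gr}, and the short proof below amounts to verifying Gressman's testing condition. Proposition \ref{vertex} lies outside that framework and occupies most of the paper. Its proof uses Whitney decompositions as in \cite{KT,TVV}, Christ's device of freezing a difference of parameters \cite{C,H}, and a separation of coarse and fine scales familiar from circle tangency problems \cite{W,PYZ}. For $d=3$ it also uses a theorem of Pramanik, Yang and Zahl \cite{PYZ} and a count of close pairs in the spirit of Solymosi and Vu \cite{SV}.

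Section \ref{nec} gives the necessary conditions. Sections \ref{vis} and \ref{poly} collect the tools and prove Theorem \ref{endpoint}. Sections \ref{weights} and \ref{red} reduce Theorem \ref{main} to an estimate for nearly tangent pairs of curves. This is proved in Sections \ref{improved}--\ref{three}, using an incidence lemma whose proof is appended.

\begin{notation}
Throughout, $n:=d+1$, $z=(x,r)\in\R^n$ and $\Gamma:=(P,1)$. Except in Section \ref{nec}, the positive constants $c,C$ and those implicit in $\lesssim$, $\sim$ and $O(\cdot)$ depend only on $d$, $\deg P$ and, where present, $\varepsilon$. Dyadic intervals are half-open, and a dyadic number is a power of $2$.
\end{notation}

\section{Necessary conditions}\label{nec}

\begin{proof}[Proof (of Theorem \ref{main}, necessity)]
Sums of widely separated translates of one function show that $p\leq q$. By positivity, for the remaining conditions in \eqref{range} one may restrict $t$ to a short interval $I$ on which $L\neq0$.

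Fix $t_*\in I$, let $E:=\{\sum_{j=1}^db_j\rho^jP^{(j)}(t_*):|b_j|\leq1\}$ and put $\alpha:=|E|^{1/D}$. Then $A\chi_{CE}(x,r)\gtrsim\alpha$ for $x\in rP(t_*)+E$, whence $\alpha^{1+D/q}\lesssim\alpha^{D/p}$. Letting $\rho\to0$ gives $1/p-1/q\leq1/D$. For $A_P$ one may also take $\rho=ct_*$ with $t_*\to\infty$, by Lemma \ref{normal} a) below. Then $\alpha\to\infty$, which forces $1/p-1/q=1/D$.

Now let $f$ be the characteristic function of the $C\delta$-neighbourhood of one of the following sets.
\begin{itemize}
\item The origin. Then $Af\gtrsim\delta$ within $\delta$ of $rP(I)$, so $\delta^{1+(d-1)/q}\lesssim\delta^{d/p}$.
\item The arc $-P(I)$. Then $Af\gtrsim1$ for $|x|\leq\delta$ and $r\leq1+\delta$, so $\delta^{d/q+1/s}\lesssim\delta^{(d-1)/p}$.
\item The surface $\bigcup_{1\leq r\leq2}-rP(I)$. Then $Af\gtrsim1$ for $|x|\leq\delta$ and every $r$, so $\delta^{d/q}\lesssim\delta^{(d-2)/p}$.
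\end{itemize}
Letting $\delta\to0$ gives \eqref{range}. When $1/p-1/q=1/D$ these are the conditions in ii).
\end{proof}

\section{The visibility lemma of Guth and Gressman}\label{vis}

\begin{thm}[{\cite[Lemma 1]{Gr}}]\label{guth}
Let $\psi\geq0$ be a Borel function on $\R^k$ with bounded support and $\int\psi\leq1$. There is a Borel field $M$ of $k\times k$ matrices, with $|\det M|=\psi$ almost everywhere, such that for $1\leq j<k$ and every polynomial map $\pi\colon\R^k\to\R^{k-j}$,
\[
\int_{\Sigma_\pi}|M(z)v_1\wedge\dots\wedge M(z)v_j|\ud\mathcal H^j(z)\leq C_k\prod_i\deg\pi_i .
\]
Here $\Sigma_\pi$ is the set of zeros of $\pi$ at which its derivative has full rank, and $v_1,\dots,v_j$ is an orthonormal basis of $T_z\Sigma_\pi$.
\end{thm}

In the notation of \cite{Gr}, $M=\widetilde\psi^{1/k}(\omega_1\cdots\omega_k)^{-1}$, extended by zero. Such a field is said to be \emph{adapted} to $\psi$. By homogeneity the hypothesis may be relaxed to $\int\psi\lesssim1$.

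\begin{cor}\label{area}
If $M$ is adapted to $\psi$, $j<k$, and $\Phi\colon\R^j\to\R^k$ is a polynomial map of degree $O(1)$, then
\[
\int_{\R^j}|M(\Phi)\partial_1\Phi\wedge\dots\wedge M(\Phi)\partial_j\Phi|\lesssim1 .
\]
\end{cor}

\begin{proof}
One may assume that the Jacobian of $(\Phi_1,\dots,\Phi_j)$ is not identically zero. For each $i>j$, a dimension count gives a non-zero polynomial $\pi_i(z_1,\dots,z_j,z_i)$ of degree $O(1)$ with $\pi_i\circ\Phi\equiv0$. Choose one of least degree. It must involve $z_i$, so $(\partial_i\pi_i)\circ\Phi\not\equiv0$ by minimality. Hence $\Phi$ maps almost every point into $\Sigma_\pi$. By B\'ezout's theorem, $\Phi$ has multiplicity $O(1)$ on the set where the above Jacobian is non-zero. Now apply the area formula.
\end{proof}

\section{Polynomial decompositions and the strong-type endpoint}\label{poly}

The following theorem will be needed only for widely separated parameters.

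\begin{thm}[Dendrinos and Wright \cite{DW}]\label{dw}
Up to finitely many points, $\R$ is a union of $O(1)$ open intervals such that, whenever $t_1,\dots,t_d$ lie in the same interval,
\[
|\det(P'(t_1),\dots,P'(t_d))|\gtrsim\prod_i|L(t_i)|^{1/d}\prod_{i<j}|t_i-t_j| .
\]
\end{thm}

A finer decomposition, depending on a matrix, is also required. Let $\gamma\colon\R\to\R^k$ be either $\Gamma$ (with $k=n$) or $P'$ (with $k=d$). In both cases the Wronskian of $\gamma$ is $\pm L$. Fix a large constant $C_0$. An interval $I=[t_I,t_I+\rho)$ is \emph{regular} if its distance to the real part of each complex zero of $L$ is at least $C_0\rho$. For such $I$ and a $k\times k$ matrix $M$, put
\begin{gather*}
T_I:=\big(\gamma,\rho\gamma',\dots,\rho^{k-1}\gamma^{(k-1)}\big)(t_I),\qquad \gamma_I(\theta):=T_I^{-1}\gamma(t_I+\rho\theta),\\
W_j(t):=|M\gamma(t)\wedge\dots\wedge M\gamma^{(j-1)}(t)| .
\end{gather*}

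\begin{lem}\label{normal}
Let $I$ be regular and let $\sigma_1\geq\dots\geq\sigma_k$ be the singular values of $MT_I$.
\begin{enumerate}[a)]
\item $\gamma_I(\theta)$ differs from $(1,\theta,\dots,\theta^{k-1}/(k-1)!)$ by a polynomial with coefficients $O(1/C_0)$.
\item $\rho^{j(j-1)/2}\sup_IW_j\sim\sigma_1\cdots\sigma_j$ for $1\leq j\leq k$.
\end{enumerate}
\end{lem}

\begin{proof}
For $j$ polynomials of bounded degree, the norm of their Wronskian is comparable to the norm of their exterior product in the space of polynomials. Indeed, both are multiplied by the modulus of the determinant under a change of basis, independent polynomials have non-zero Wronskian, and the Grassmannian is compact.

a) Form $\gamma_I$ with $C_0\rho/2$ in place of $\rho$. Its Taylor polynomial of degree $k-1$ is the stated curve, and its Wronskian $L(t_I+C_0\rho\theta/2)/L(t_I)$ is bounded on $[-1,1]$. Thus all $k\times k$ minors of its coefficient matrix are bounded. The first $k$ columns form a fixed invertible diagonal matrix, so all the coefficients are bounded. Rescaling to length $\rho$ proves a).

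b) The upper bound follows from a). Write $MT_I=O_1\operatorname{diag}(\sigma_i)O_2$ with $O_1,O_2$ orthogonal. Then $\rho^{j(j-1)/2}W_j$ is at least $\sigma_1\cdots\sigma_j$ times the modulus of the Wronskian of the first $j$ components of $O_2\gamma_I$. The exterior product of these components has norm $\gtrsim1$.
\end{proof}

For a finite non-empty set $Z\subset\R$, let $\cW(Z)$ be the family of maximal dyadic intervals $I$ with $\operatorname{dist}(I,Z)\geq C_0|I|$. These partition $\R\setminus Z$ and satisfy $\operatorname{dist}(I,Z)\sim|I|$. In particular there are $O(\#Z)$ of each length. For invertible $M$, let $Z(M)$ consist of $0$ and the real parts of the zeros of the polynomial $\prod_{j\leq k}W_j^2$.

\begin{lem}\label{whitney}
Suppose $Z\supseteq Z(M)$ and $\#Z\lesssim1$. Every $I\in\cW(Z)$ is regular, and $W_j\sim\sup_IW_j$ on $I$. Moreover, the numbers $\omega_I:=\sigma_2/\sigma_1\sim|I|W_2/W_1^2$ satisfy
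\[
\sum_{I\in\cW(Z)}\omega_I^\varepsilon\lesssim1\qquad\text{for every }\varepsilon>0 .
\]
\end{lem}

\begin{proof}
The first assertions follow from $W_k=|\det M||L|$ and by factorising $W_j^2$. Given $I$ of length $\rho$, choose $b\in Z$ within $O(\rho)$ of $I$ and write $M\gamma(t)=\sum a_i(t-b)^i$. Then
\[
\sup_IW_1\sim\max_i|a_i|\rho^i,\qquad \rho\sup_IW_2\lesssim\max_{i<j}|a_i||a_j|\rho^{i+j}.
\]
Hence $\omega_I\lesssim\sum_{i<j}\min\{x_{ij},x_{ij}^{-1}\}$, where $x_{ij}:=\rho^{j-i}|a_j|/|a_i|$ and only non-zero coefficients occur. For each $b$, any positive power of this bound is summable over dyadic $\rho$.
\end{proof}

The factor $\omega_I$ enters through the inequality
\begin{equation}\label{gain}
\sigma_1\sigma_2\geq\omega_I^{-1/3}(\sigma_1\cdots\sigma_j)^{2/j}\qquad(j\geq3),
\end{equation}
which follows from $\sigma_1\cdots\sigma_j\leq\sigma_1\sigma_2^{j-1}$. From now on $\gamma=\Gamma$ unless stated otherwise, so that $|\det T_I|=|L(t_I)|\rho^D$. The symbol $O_I(a)$ denotes a vector $v$ with $|T_I^{-1}v|\lesssim a$.

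\begin{proof}[Proof (of Theorem \ref{endpoint})]
Let $\psi\geq0$ have bounded support in $\R^n$ and integral $1$, and let $M$ be adapted to it. For almost every $z$ with $\psi(z)>0$, the two lemmas and \eqref{gain} give
\[
W_2(z,t)\gtrsim\rho^{-1}\omega_I^{-1/3}\big(\psi|L|\rho^D\big)^{2/n}=\omega_I^{-1/3}\psi(z)^{2/n}\lambda(t)^d\rho^{d-1}
\]
on each $I\in\cW(Z(M(z)))$. Summing over $I$ yields $\int(\psi^{2/n}\lambda^d/W_2)^{1/(d-1)}\ud t\lesssim1$. By H\"older's inequality,
\[
\psi(z)^{2/n}|A_Pf(z)|^d\lesssim\int|f(x-rP(t))|^dW_2(z,t)\ud t .
\]
Multiply by $|r|$, integrate in $z$, and substitute $x=y+rP(t)$. For fixed $y$, Corollary \ref{area} applied to $(r,t)\mapsto(y,0)+r\Gamma(t)$ gives $\iint|r|W_2\ud r\ud t\lesssim1$. Therefore $\int|r||A_Pf|^d\psi^{2/n}\lesssim\|f\|_d^d$. The exponent dual to $n/2$ is $(d+1)/(d-1)$, so the theorem follows on taking the supremum over $\psi$.
\end{proof}

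\section{Admissible weights}\label{weights}

Henceforth $d\geq3$, $q:=d(d+1)/(d-2)$ and $u:=(d+1)/d$. Fix a bounded subinterval $I_*$ of one of the intervals in Theorem \ref{dw}. Let $g\geq0$ be a finite combination of characteristic functions of dyadic cubes in $\R^d\times[1,2]$, with $\|g\|_{L^u_rL^{q'}_x}=1$. By duality and monotone convergence, Proposition \ref{vertex} follows once
\begin{equation}\label{goal}
\|G\|_u\lesssim1,\qquad G(y):=\int_1^2\!\!\int_{I_*}g(y+rP(t),r)\lambda(t)\ud t\ud r,
\end{equation}
is established. Note that $\|G\|_u$ is finite.

Put $\psi(x,r):=g(x,r)^{q'}/\|g(\cdot,r)\|_{q'}^{q'}$, with $\psi=0$ where $g=0$. Each slice of $\psi$ has integral at most $1$. Since $u/q'=1+2/d^2$, the measure $\mathrm d\nu:=\|g(\cdot,r)\|_{q'}^u\psi\ud z$ has total mass $1$ and
\begin{equation}\label{nu}
(g\lambda)^u\ud z=(\psi|L|)^{2/d^2}\ud\nu .
\end{equation}
An \emph{incidence} is a pair $(z,t)$ with $g(z)>0$ and $t\in I_*$. It lies \emph{over} $J$ if $r\in J$. For a set $S$ of incidences, $S_z:=\{t:(z,t)\in S\}$, and $G_S$ is defined by restricting the integral in \eqref{goal} to $((y+rP(t),r),t)\in S$.

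\subsection*{The parameters of an incidence}
For each dyadic $J\subset[1,2]$, of length $\ell$, choose $M_J$ adapted to $\ell^{-1}\psi\chi_J(r)$ on $\R^n$. Also choose $M^r$ adapted to $\psi(\cdot,r)$ on $\R^d$; only finitely many slices occur. The field $M^r$ is always used with $\gamma=P'$. Discard the null set of $z$ at which any of the determinant identities fails. For $r\in J$ put
\[
\cW_J(z):=\cW\big(Z(M_J(z))\cup Z(M^r(x))\big).
\]
An incidence $(z,t)$ over $J$ determines, for all but finitely many $t$, an interval $I\in\cW_J(z)$ containing $t$. Let $\rho:=|I|$ and
\[
N:=\ell\big(\psi(z)|\det T_I|\big)^{1/d},\qquad \Omega_*:=\Big(\frac N{\ell\rho}\Big)^2\sim(\psi|L|)^{2/d}\rho^{d-1}.
\]
From now on $\sigma_1\geq\dots\geq\sigma_n$ are the singular values of $\ell M_J(z)T_I$, and $W_j$ is formed with $M_J(z)$ unless another matrix is named. By Section \ref{poly},
\begin{equation}\label{sv}
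\prod_{i=1}^n\sigma_i=N^d,\qquad W_j\sim\frac{\sigma_1\cdots\sigma_j}{\ell^j\rho^{j(j-1)/2}},\qquad \sigma_1\sigma_2\geq\omega_I^{-1/3}N^2\sigma_n^{-2/d}.
\end{equation}
The last inequality is \eqref{gain} with $j=d$. Let $\omega_I^0$ be the analogue of $\omega_I$ for $M^r(x)$, and put $\xi_I:=\omega_I^0\min\{N,N^{-1}\}$.

\begin{lem}\label{sum}
For every $\varepsilon>0$, $\ \sum_{J\ni r}\sum_{I\in\cW_J(z)}\xi_I^\varepsilon\lesssim1$.
\end{lem}

\begin{proof}
Each $I$ lies in some $I_0\in\cW(Z(M^r(x)))$, say with $|I|=2^{-i}|I_0|$. Then $\omega^0_I\sim2^{-i}\omega^0_{I_0}$. For fixed $(I_0,i,J)$ there are $O(1)$ such $I$, and $N/\ell$ is comparable to a number depending only on $(z,I_0,i)$. Sum over $J$, then $i$, then $I_0$, using Lemma \ref{whitney}.
\end{proof}

Call an incidence over $J$ \emph{degenerate} if $\sigma_n\leq\ell$. Let $G_J$ be the contribution to $G$ of all incidences over $J$, and $G_J^{\deg}$ that of the degenerate ones.

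\begin{lem}\label{deg}
For each dyadic $\ell\leq 1$, $\ \sum_{|J|=\ell}\|G_J^{\deg}\|_u^u\lesssim\ell^{2/d^2}$.
\end{lem}

\begin{proof}
As in the proof of Theorem \ref{endpoint}, $\iint W_2\ud r\ud t\lesssim1$ for every $y$. By H\"older's inequality and \eqref{nu}, $\|G_J^{\deg}\|_u^u$ is bounded by a constant times the integral of $((\psi|L|)^{2/d}/W_2)^{1/d}\ud t\ud\nu$ over the degenerate incidences. By \eqref{sv}, an interval $I$ contributes
\[
\lesssim\big(N^2/(\sigma_1\sigma_2)\big)^{1/d}\leq\omega_I^{1/(3d)}\ell^{2/d^2}
\]
to the inner integral. Now apply Lemma \ref{whitney}.
\end{proof}

\subsection*{A bilinear inequality}
Two dyadic intervals of equal length are \emph{cousins} if their closures are disjoint but those of their parents are not. Products of cousins tile the plane up to a null set, and each interval has $O(1)$ cousins. Only subintervals of $[1,2]$ are used in the $r$ variable.

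\begin{dfn}
Fix $J$ and a dyadic number $\tau$. A \emph{weight} is a non-negative Borel function $\Omega$ on the incidences over $J$, extended by zero. It is \emph{admissible} if, for every $z_0=(x_0,r_0)$ with $r_0$ in a cousin of $J$,
\begin{equation}\label{adm}
\iiint\Omega(\zeta,t)\Big|\frac{L(t_0)}{L(t)}\Big|^{1/d}\ud r\ud t\ud t_0\lesssim1,\qquad \zeta:=z_0-r_0\Gamma(t_0)+r\Gamma(t).
\end{equation}
The integral is over $r\in J$ and $t,t_0\in I_*$ with $\tau\leq|t-t_0|\leq4\tau$; note that $\ell\leq|r-r_0|\leq4\ell$. The weight is \emph{$\rho$-admissible} if \eqref{adm} holds whenever $t_0$ is further restricted to an interval of length $\rho$. Its \emph{cost} on a set $S$ is
\[
\cC(\Omega,S;z):=\int_{S_z}\big((\psi|L|)^{2/d}/\Omega\big)^{1/(d-1)}\ud t .
\]
\end{dfn}

A sum of $O(1)$ admissible weights is admissible. The contribution of an interval $I$ to the cost is comparable to
\begin{equation}\label{cost}
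\frac1\rho\int_{I\cap S_z}(\Omega_*/\Omega)^{1/(d-1)}\ud t .
\end{equation}

\begin{lem}\label{bilinear}
Let $J_1,J_2$ be cousins, and let $S_i$ be a set of incidences over $J_i$. Suppose that each fibre of $S_2$ is covered by $O(1)$ intervals of length $\rho$. If $\Omega_1$ is $\rho$-admissible for $(J_1,\tau)$ and $\Omega_2$ is admissible for $(J_2,\tau)$, then
\[
\sum_{U_1,U_2}\int(G_{S_1,U_1}G_{S_2,U_2})^{u/2}\lesssim\prod_{i=1}^2\Big(\int\cC(\Omega_i,S_i;z)^{(d-1)/d}\ud\nu\Big)^{1/2}.
\]
The sum is over cousins of length $\tau$, and the subscript $U_i$ restricts $t$ to $U_i$.
\end{lem}

\begin{proof}
Put $\beta:=|L|^{1/d}$. On the domain of integration defining $G_{S_i,U_i}(y)$, let $H_i(y)$ be the integral of $(g\lambda)^u(\beta/\Omega_i)^{1/d}$ and $K_i(y)$ the integral of $\Omega_i/\beta$. H\"older's inequality gives $G_{S_i,U_i}^u\leq H_iK_i^{1/d}$. Exchanging the factors $K_i$,
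\[
(G_{S_1,U_1}G_{S_2,U_2})^{u/2}\leq(H_1K_2^{1/d})^{1/2}(H_2K_1^{1/d})^{1/2}.
\]
Apply the Cauchy--Schwarz inequality in $(U_1,U_2,y)$. By \eqref{nu},
\[
\sum_{U_1,U_2}\int H_1K_2^{1/d}\ud y\lesssim\iint_{S_1}\Big(\frac{(\psi|L|)^{2/d}}{\Omega_1}\Big)^{1/d}K(z_0,t_0)^{1/d}\ud t_0\ud\nu(z_0),
\]
where $K(z_0,t_0)$ is the inner $(r,t)$-integral in \eqref{adm} for $\Omega_2$. Since $\int K\ud t_0\lesssim1$, H\"older's inequality in $t_0$ gives the required bound. The other factor is treated in the same way. There $t_0$ ranges over a fibre of $S_2$, so $\rho$-admissibility of $\Omega_1$ suffices.
\end{proof}

\subsection*{The basic weight}
Fix a small dyadic constant $c_0$. Given $J$ and $\tau$, attach to each incidence the number
\[
h:=\frac\tau{\ell\rho}.
\]
Small $h$ corresponds to nearly tangent pairs of curves.

\begin{lem}\label{basic}
There is an admissible weight which equals $R\,\Omega_*$ at the non-degenerate incidences, where
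\[
R:=\omega_I^{-1/3}\ell^{-2/d}(\tau/\rho)^{d-1}\qquad\text{if }\tau>c_0\rho,
\]
and, if $\tau\leq c_0\rho$, $R$ is the largest of
\[
R_1:=hN^{1-3/n},\qquad R_2:=h(\omega_I^0)^{-1/3},\qquad R_3:=\max\{1,h^{-1}\}N^{-2/n}.
\]
\end{lem}

\begin{proof}
It is enough to treat the four expressions separately. All parameters below refer to the incidence $(\zeta,t)$, and $M:=M_J(\zeta)$. Corollary \ref{area} applied to $(r,t,t_0)\mapsto\zeta$ gives
\begin{equation}\label{V}
\iiint V\ud r\ud t\ud t_0\lesssim1,\qquad V:=|M\Gamma(t)\wedge M\Gamma'(t)\wedge M\Gamma'(t_0)| .
\end{equation}

Suppose first that $\tau>c_0\rho$. In Theorem \ref{dw} let $t_d=t_0$ and $t_1,\dots,t_{d-1}\to t$. It follows that, in the basis $\Gamma(t),\dots,\Gamma^{(d)}(t)$, the last coefficient of $\Gamma'(t_0)$ has modulus $\gtrsim\tau^{d-1}|L(t_0)/L(t)|^{1/d}$. Hence
\[
V\gtrsim W_2\frac{W_n}{W_{n-1}}\tau^{d-1}\Big|\frac{L(t_0)}{L(t)}\Big|^{1/d}\sim\frac{\sigma_1\sigma_2\sigma_n}{\ell N^2}\Big(\frac\tau\rho\Big)^{d-1}\Omega_*\Big|\frac{L(t_0)}{L(t)}\Big|^{1/d}.
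\]
The claim follows from \eqref{sv} and $\sigma_n>\ell$.

Now suppose $\tau\leq c_0\rho$, so that $|L(t_0)|\sim|L(t)|$. By Lemma \ref{normal},
\[
\Gamma'(t_0)=\Gamma'(t)+(t_0-t)\Gamma''(t)+O_I(\tau^2/\rho^3).
\]
Thus, for any matrix and any regular $I\ni t$,
\begin{equation}\label{taylor}
V\geq\tau\Big(W_3(t)-C\frac\tau\rho\sup_IW_3\Big).
\end{equation}
In the present case this gives
\[
V\gtrsim\tau(\ell\rho)^{-3}\sigma_1\sigma_2\sigma_3\geq\tau(\ell\rho)^{-3}N^{3d/n}=R_1\Omega_* .
\]

For $R_2$, fix $r$ and apply Corollary \ref{area} in $\R^d$ to $(t,t_0)\mapsto x_0-r_0P(t_0)+rP(t)$. Integrating over $r\in J$,
\[
\iiint\ell^{-1}|M^rP'(t)\wedge M^rP'(t_0)|\ud r\ud t\ud t_0\lesssim1 .
\]
By the same Taylor expansion and \eqref{gain}, the integrand is
\[
\gtrsim\frac\tau{\ell\rho}(\omega_I^0)^{-1/3}\big(\psi|L|\rho^{D-d}\big)^{2/d}\sim R_2\Omega_* .
\]

For $R_3$, freeze $t-t_0$ and apply Corollary \ref{area} to $(r,t)\mapsto\zeta$. Integrating over the frozen variable,
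\[
\iiint\tau^{-1}V'\ud r\ud t\ud t_0\lesssim1,\qquad V':=\big|M\Gamma(t)\wedge M\big(r\Gamma'(t)-r_0\Gamma'(t_0)\big)\big| .
\]
The inequality $|a||a\wedge b\wedge e|\leq|a\wedge b||a\wedge e|$ gives $V'\geq VW_1/W_2\gtrsim\tau(\ell\rho)^{-2}\sigma_1\sigma_3$. Since $n\geq4$, one has $N^d\leq\sigma_1^2\sigma_3^{n-2}\leq(\sigma_1\sigma_3)^{n/2}$. Therefore $\tau^{-1}V'\gtrsim N^{-2/n}\Omega_*$. If moreover $h\leq c_0$, then
\[
r\Gamma'(t)-r_0\Gamma'(t_0)=(r-r_0)\Gamma'(t)+O_I(h\ell/\rho),
\]
so $\tau^{-1}V'\gtrsim\tau^{-1}\ell W_2\gtrsim h^{-1}N^{-2/n}\Omega_*$.
\end{proof}

Taking the geometric mean of $R_2$ with $R_1$ when $N\geq1$, and with $R_3$ when $N\leq1$, shows that
\begin{equation}\label{crude}
R\geq\min\{h,h^{1/2}\}\,\xi_I^{-1/(2n)}\qquad\text{if }\tau\leq c_0\rho .
\end{equation}

\section{Reduction to tangential estimates}\label{red}

Given $J$ and $\tau$, divide the non-degenerate incidences over $J$ into classes. The class $S^0$ consists of those with $h\geq c_0$, and for $k\geq1$ the class $S^k$ consists of those with $h=2^{-k}c_0$. Each fibre of $S^k$ is covered by $O(1)$ intervals of length $\rho_k:=2^k\tau/(c_0\ell)$. This includes the case $k=0$, since the intervals of $\cW(Z)$ of length at most $\rho_0$ lie within $O(\rho_0)$ of $Z$.

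\begin{lem}\label{tangent}
Let $k\geq1$, $h=2^{-k}c_0$ and $\varepsilon>0$. There are an admissible weight $\Omega$ and a $\rho_k$-admissible weight $\Omega'$ such that, for almost every $z$,
\[
\cC(\Omega,S^k;z)\lesssim h^{-\varepsilon},\qquad \cC(\Omega',S^k;z)\lesssim h^{c_1}.
\]
Here $c_1>0$ depends only on $d$ and $\deg P$.
\end{lem}

\begin{proof}[Proof (of Proposition \ref{vertex}, assuming Lemma \ref{tangent})]
For $k=0$ let both $\Omega$ and $\Omega'$ be the basic weight of Lemma \ref{basic}. For $k\geq1$ add the basic weight to those of Lemma \ref{tangent}. Put
\[
E_k:=\sum_{J,\tau}\int\cC(\Omega,S^k;z)^{(d-1)/d}\ud\nu,
\]
and define $E_k'$ in the same way with $\Omega'$. By \eqref{cost}, both integrands are $\lesssim\sum_IR^{-1/d}$, where $I$ runs over the intervals in the class.

For $k=0$, sum first over $\tau$. The terms with $\tau>c_0\rho$ give $O(\omega_I^c\ell^c)$, which is summable over $I$ and $J\ni r$ by Lemma \ref{whitney}. By \eqref{crude}, the others give $O(\xi_I^c)$, which is summable by Lemma \ref{sum}. So $E_0=E_0'\lesssim1$.

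For $k\geq1$, \eqref{crude} bounds the integrands by $C2^k\sum_I\xi_I^c$, and each pair $(J,I)$ occurs for only one $\tau$. Take a weighted geometric mean of this bound with Lemma \ref{tangent}, placing a small exponent on the former. Lemma \ref{sum} then gives $E_k\lesssim2^{\varepsilon k}$ for every $\varepsilon>0$, and $E_k'\lesssim2^{-c_2k}$ for a fixed $c_2>0$.

Now write $G^2=\sum G_{J_1}G_{J_2}$, summed over cousins. Each term is at most $G_{J_1}^{\deg}G_{J_2}+G_{J_1}G_{J_2}^{\deg}$ plus the product of the two non-degenerate parts. Expand that product over cousins $U_1,U_2$ in the $t$ variables, and then over the classes for $\tau=|U_i|$. Since $u/2\leq1$, the $u/2$-th power of the resulting sum is at most the sum of the $u/2$-th powers.

For the degenerate terms use the Cauchy--Schwarz inequality, Lemma \ref{deg} and $\sum_{|J|=\ell}G_J^u\leq G^u$. For the others use Lemma \ref{bilinear}, giving $\Omega'$ to the class with the larger index, and then the Cauchy--Schwarz inequality in $(J_1,J_2,\tau)$. The result is
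\[
\|G\|_u^u\lesssim\sum_{\ell\leq1}\ell^{1/d^2}\|G\|_u^{u/2}+\sum_{k_1\geq k_2\geq0}(E'_{k_1}E_{k_2})^{1/2}\lesssim\|G\|_u^{u/2}+1,
\]
on choosing $\varepsilon<c_2$. This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{main}, sufficiency)]
By H\"older's inequality in $r$ one may assume $1/s=\max\{0,(d-1)/p-d/q\}$. In the coordinates $(1/p,1/q,1/s)$, the solutions of \eqref{range} then form a quadrilateral and a triangle. The quadrilateral has vertices $(0,0,0)$, $(1,1,0)$ and the two endpoints of \eqref{stovall}. The triangle has vertices $(0,0,0)$, the endpoint $p=(d+1)/2$ of \eqref{stovall}, and the point of Proposition \ref{vertex}. Complex interpolation proves i). On the plane $1/p-1/q=1/D$ only the uniform estimates are used, which proves ii).
\end{proof}

\section{Improved weights}\label{improved}

When $h$ is small, the three-dimensional set traced by $\zeta$ lies close to a two-dimensional cone. This allows $R_1$ to be improved by using the visibility lemma at two scales.

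Fix $J$, $\tau$ and a dyadic $\rho$ with $h=\tau/(\ell\rho)<c_0$. Suppose that each $z$ over $J$ is measurably assigned a family $\mathcal I(z)$ of $O(1)$ regular dyadic intervals of length $\rho$ which meet $I_*$. They need not belong to $\cW_J(z)$. The quantities $N$, $\Omega_*$ and $R_1$ are defined for them by the same formulae as before.

Put $\delta:=\ell h^2$. For each interval $I$ which occurs, tile $\R^n$ by the \emph{boxes}
\[
Q=\delta T_I(\mathbf j+[0,1)^n),\qquad\mathbf j\in\Z^n.
\]
Boxes belonging to different $I$ are regarded as distinct. Let
\[
Q^*:=\{z\in Q:r\in J,\ I\in\mathcal I(z)\},\qquad m_Q:=\ell^{-1}\int_{Q^*}\psi,
\]
and ignore boxes with $m_Q=0$. Then $\sum_Qm_Q\lesssim1$. Each box lies in the slab $r\in\delta[j_1,j_1+1)$, and for fixed $I$,
\begin{equation}\label{slab}
\sum_{Q\text{ in one slab}}m_Q\leq\delta/\ell=h^2 .
\end{equation}

\begin{lem}\label{twoscale}
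There is a constant $B$ with the following property. For dyadic $\eta$ with $h^{1/B}\leq\eta\leq1/B$, there is an admissible weight such that
\[
\Omega(z,t)\gtrsim\eta^Bm_Q^{-1/n}R_1\Omega_*\geq\eta^Bh^{-2/n}R_1\Omega_*
\]
for every box $Q$, almost every $z\in Q^*$, and all $t\in I\cap I_*$ outside $O(1)$ dyadic intervals of length $\eta\rho$, which may depend on $z$ and $I$.
\end{lem}

\begin{proof}
If $w(t)$ is a seminorm of a vector-valued polynomial of degree at most $m$, then
\begin{equation}\label{sublevel}
w(t)\gtrsim\eta^m\sup_Iw
\end{equation}
on $I$ outside $O(m)$ dyadic intervals of length $\eta\rho$. To see this, use the Hahn--Banach theorem to find a scalar polynomial bounded in modulus by $w$ and with the same supremum on $I$, and remove the intervals near its zeros. Fix $m=O(1)$ bounding all the degrees below, and take $B>2m$ large. Then $h\leq\eta^B$ is much smaller than $\eta^m$.

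\emph{The fine scale.} Choose $M_Q$ adapted to $\psi\chi_{Q^*}/(\ell m_Q)$. For almost every $z\in Q^*$, the function $W_3$ formed with $M_Q(z)$ satisfies $\sup_IW_3\gtrsim(\ell\rho)^{-3}(N^d/m_Q)^{3/n}$. For these $z$, and for $t\in I$ at which \eqref{sublevel} holds for $W_3$, put
\begin{equation}\label{fine}
\Omega_Q(z,t):=\eta^mm_Q^{-3/n}R_1\Omega_* ,
\end{equation}
and let $\Omega_Q=0$ elsewhere. By \eqref{V} and \eqref{taylor} for $M_Q$, each $\Omega_Q$ is admissible.

\emph{The coarse scale.} Choose $\widetilde M$ adapted to $\sum_Qm_Q\chi_Q/|Q|$, and let $\widetilde W_2(z,t)$ be formed with $\widetilde M(z)$. Put
\[
w_Q(t):=\frac{\delta^2\rho}{|Q|}\int_Q\widetilde W_2(z,t)\ud z .
\]
This is finite, by Corollary \ref{area} for planes. The supremum and the mean of $\widetilde W_2(z,\cdot)$ over $I$ are comparable, and $|\det(\delta\widetilde MT_I)|\geq m_Q$ almost everywhere on $Q$. So Lemma \ref{normal} gives
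\begin{equation}\label{wq}
\sup_Iw_Q\gtrsim\frac{\delta^2\rho}{|Q|}\int_Q\sup_I\widetilde W_2(z,\cdot)\ud z\gtrsim m_Q^{2/n}.
\end{equation}
Call $t\in I$ \emph{good for $Q$} if \eqref{sublevel} holds for $w_Q$.

Fix $z_0$. Suppose $\zeta\in Q$ and $t\in I$ at some point of the domain of \eqref{adm}. Put $v:=r-r_0$ and $t_1:=t+r_0(t-t_0)/v$. Taylor expansion about $t$ gives
\begin{equation}\label{cone}
\zeta=z_0+v\Gamma(t_1)+O_I(\delta),\qquad \ell\leq|v|\leq4\ell,\qquad |t_1-t|\leq8h\rho .
\end{equation}
Say that $Q$ is \emph{reached} if this happens with $t$ good for $Q$. The claim is that
\begin{equation}\label{reached}
\sum_{Q\text{ reached}}\eta^mm_Q^{2/n}\lesssim1 .
\end{equation}

For $b=(b_0,\dots,b_d)\in[-C,C]^n$ consider the polynomial surface
\[
\Phi_b(v',t'):=z_0+v'\Gamma(t')+\delta\sum_{j=0}^db_j\rho^j\Gamma^{(j)}(t').
\]
By Corollary \ref{area}, the integral of $|\widetilde M\partial_{v'}\Phi_b\wedge\widetilde M\partial_{t'}\Phi_b|$ over $(v',t',b)$ is $O(1)$. To a reached box, with data $t,v,t_1$, assign the region
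\[
|v'-v|\leq\delta,\qquad|t'-t_1|\leq h^2\rho,\qquad\Phi_b(v',t')\in Q .
\]
These regions have bounded overlap, because $t'\in3I$. By \eqref{cone} and Lemma \ref{normal}, for each such $(v',t')$ the affine map $b\mapsto\Phi_b(v',t')$ covers $Q$ and has Jacobian $\sim|Q|$. Furthermore,
\[
\partial_{v'}\Phi_b=\Gamma(t)+O_I(h),\qquad\partial_{t'}\Phi_b=v\Gamma'(t)+O_I(h\ell/\rho).
\]
So on the region the integrand is at least $|v|\big(\widetilde W_2(\Phi_b,t)-Ch\sup_I\widetilde W_2(\Phi_b,\cdot)\big)$. By \eqref{wq}, the region contributes
\[
\gtrsim\delta\cdot h^2\rho\cdot\frac\ell{\delta^2\rho}\Big(w_Q(t)-Ch\sup_Iw_Q\Big)\gtrsim\eta^mm_Q^{2/n}.
\]
This proves \eqref{reached}. Consequently $\Omega:=\sum_Q\eta^mm_Q^{2/n}\Omega_Q\chi_{\{t\text{ good for }Q\}}$ is admissible, and it has the stated lower bound.
\end{proof}

\section{The proof of the tangential estimates: $d\geq4$}

In every dimension, \eqref{crude} proves Lemma \ref{tangent} when $h$ is bounded below, so $h$ may be assumed small in terms of $\varepsilon$. Let $\rho:=\rho_k$, and let $\mathcal I(z)$ consist of the $O(1)$ intervals of $\cW_J(z)$ which meet $S^k_z$. It suffices to bound \eqref{cost} for each of them. Observe that
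\begin{equation}\label{mean}
R_1^{2/d}R_3^{(d-2)/d}=h^{(4-d)/d}.
\end{equation}

\begin{proof}[Proof (of Lemma \ref{tangent}, for $d\geq4$)]
Apply Lemma \ref{twoscale} with $\eta\sim h^{1/(nB)}$ and add the basic weight. By \eqref{mean}, the sum is at least $\Omega_*$ throughout $I\cap I_*$. Outside a set of measure $O(\eta\rho)$, the factor $R_1$ may be replaced by $h^{-1/n}R_1$, so there the weight is $\gtrsim h^{-2/(nd)}\Omega_*$. Thus \eqref{cost} is $O(\eta+h^{2/(nd(d-1))})$, and this weight serves as both $\Omega$ and $\Omega'$.
\end{proof}

\section{The proof of the tangential estimates: $d=3$}\label{three}

For $d=3$, put $Y:=h^2N$. Then
\[
h^{-2/n}R_1=Y^{1/4},\qquad R_3=Y^{-1/2},
\]
so Lemma \ref{twoscale} gives no gain when $Y\sim1$. The gain comes from the following lemma, proved in the appendix.

Let $\gamma:=\Gamma_I\colon\R\to\R^4$ for a regular interval $I$, let $\Theta:=h\Z\cap[0,1)$, and fix a constant $C_1$. Say that $z\in\R^4$ \emph{touches} $(a,\theta)\in\R^4\times\Theta$ if
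\[
|a-z-v\gamma(\theta')|\leq C_1h^2\quad\text{for some }v,\theta'\text{ with }1\leq|v|\leq4,\ |\theta'-\theta|\leq C_1h .
\]

\begin{lem}\label{incidence}
There is $\kappa>0$ such that the following holds for all small $h$, uniformly in $\gamma$. Let $\cA\subset\R^4$ be a finite set with at most $h^{-\kappa}$ points whose first coordinate lies in any given half-open interval of length $h^2$. Then for each $a\in\cA$ one can declare at most $h^{\kappa-1}$ pairs $(a,\theta)$ exceptional, in such a way that no $z$ touches more than $h^{\kappa-1}$ non-exceptional pairs in $\cA\times\Theta$.
\end{lem}

\begin{proof}[Proof (of Lemma \ref{tangent}, for $d=3$)]
\emph{The weight $\Omega$.} Assume $\varepsilon<1/4$ and take $\eta\sim h^{\varepsilon/B}$. Apply Lemma \ref{twoscale} to $\mathcal I(z)$, then to the omitted intervals of length $\eta\rho$, and so on. Continue through the lengths $\eta^i\rho$ for as long as $\eta^i\geq h^{1/2}$. There are $O(1)$ stages, and each involves $O(1)$ intervals for each $z$, with bounds depending on $\varepsilon$.

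At stage $i$ the parameters $h$, $N$ and $\Omega_*$ are multiplied, up to constants, by $\eta^{-i}$, $\eta^{2i}$ and $\eta^{2i}$. Thus the lemma applies and $Y$ is unchanged up to a constant. The weight from stage $i$ is $\gtrsim h^\varepsilon Y^{1/4}\eta^{2i}\Omega_*$ on the set where it is used, and this set has measure $O(\eta^i\rho)$. The set left at the end has measure $O(h^{1/2}\rho)$, and there the basic weight is at least $h^{1/3}\Omega_*$ by \eqref{mean}. For the sum $\Omega$ of all these weights, \eqref{cost} is therefore
\begin{equation}\label{large}
\lesssim h^{-\varepsilon}Y^{-1/8}+h^{1/3}.
\end{equation}
It is also $\lesssim R_3^{-1/2}=Y^{1/4}$. The smaller of the two bounds is $O(h^{-\varepsilon})$.

\emph{The weight $\Omega'$.} Return to the boxes for $\mathcal I(z)$, now with $\eta\sim h^{\kappa/(8B)}$. Call $Q$ \emph{heavy} if $m_Q\geq h^{2+\kappa}$. On the other boxes, Lemma \ref{twoscale} supplies a weight $\gtrsim h^{-\kappa/8}Y^{1/4}\Omega_*$ outside a set of $t$ of measure $O(\eta\rho)$.

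For each $I$, let $\cA$ be the image under $(\ell T_I)^{-1}$ of the set of centres of its heavy boxes. By \eqref{slab}, Lemma \ref{incidence} applies. For heavy $Q$, restrict the weight $\Omega_Q$ of \eqref{fine} to those $t$ for which $\theta:=h\lfloor(t-t_I)/(h\rho)\rfloor$ is non-exceptional. This removes a set of measure at most $h^\kappa\rho$.

If $t_0$ is confined to an interval of length $\rho$, only $O(1)$ intervals $I$ contribute to \eqref{adm}. By \eqref{cone}, each contributing heavy box gives a non-exceptional pair touched by $(\ell T_I)^{-1}z_0$, provided $C_1$ is large. So $O(h^{\kappa-1})$ heavy boxes contribute. It follows that $h^{1-\kappa}$ times the sum of the restricted weights is $\rho$-admissible. Since $m_Q\leq h^2$, on its support this weight is $\gtrsim\eta^Bh^{-\kappa}Y^{1/4}\Omega_*$.

Let $\Omega'$ be the sum of these two weights and $\Omega$. Outside a set of measure $O(\eta\rho)$,
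\[
\Omega'/\Omega_*\gtrsim\big(h^{-\kappa/8}Y^{1/4}\big)^{2/3}R_3^{1/3}=h^{-\kappa/12}.
\]
Using $R_3$ on the remaining set, \eqref{cost} is $\lesssim h^{\kappa/24}+\eta Y^{1/4}$. This suffices when $Y\leq\eta^{-2}$. When $Y>\eta^{-2}$, use \eqref{large} with the fixed choice $\varepsilon=\kappa/(64B)$.
\end{proof}

\section{A final remark}\label{final}

The hypothesis $d\geq3$ in Theorem \ref{main} cannot be dropped. For $d=2$ the conditions \eqref{range} allow $(p,q,s)=(3,\infty,3)$. By a theorem of Sawyer \cite{Sa}, however, some null set in the plane contains a translate of each of the arcs $\{-r(t,t^2):0\leq t\leq1\}$, $1\leq r\leq2$. Testing on open supersets of small measure shows that, for the parabola, \eqref{mixed} fails whenever $q=\infty$ and $p<\infty$. The exact planar range is not determined here. Nor are the mixed norms taken in the opposite order, which include the maximal function.

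\section*{Appendix: The incidence lemma}

The following special case of \cite[Theorem 1.7]{PYZ} is used. Let $\mathcal F\subset C^2([0,1])$ have diameter and doubling constant at most $K$, and suppose that
\[
\inf_\theta\sum_{j=0}^2|f_1^{(j)}(\theta)-f_2^{(j)}(\theta)|\geq K^{-1}\|f_1-f_2\|_{C^2}\qquad(f_1,f_2\in\mathcal F).
\]
If $F\subset\mathcal F$ has at most $K\varrho/\delta$ elements in each ball of radius $\varrho\geq\delta$, where $0<\delta<1$, then
\begin{equation}\label{pyz}
\int\Big(\sum_{f\in F}\chi_{f^\delta}\Big)^{3/2}\leq C_{K,\varepsilon}\,\delta^{1-\varepsilon}\#F .
\end{equation}
Here $f^\delta$ is the $\delta$-neighbourhood of the graph of $f$. The passage from points to graphs below follows \cite{KOV}.

\begin{proof}[Proof (of Lemma \ref{incidence})]
Write $\alpha\lessapprox\beta$ if $\alpha\leq h^{-C\kappa}\beta$ for small $h$, with $C$ independent of $\kappa$.

Each $z$ touches pairs from $O(1)$ unit cubes, so one may assume $\cA\subset[0,1]^4$. Then $X:=\#\cA\lessapprox h^{-2}$. It suffices to prove the conclusion for at least half of the points of $\cA$, with the stronger bound $h^{2\kappa-1}$ on the number of touched pairs. One then repeats the argument $O(\log(1/h))$ times on the remaining points.

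\emph{Greedy selection.} While some $z$ touches more than $h^{2\kappa-1}$ unmarked pairs, add it to a set $\mathcal Z$ and mark those pairs with $z$. At the end $\#\mathcal Z\lessapprox X$. If at least half of the points $a$ have at most $h^{\kappa-1}$ marked pairs, declare those pairs exceptional and stop. Otherwise there are $\gtrapprox X/h$ marked pairs. This will lead to a contradiction.

\emph{Few pairs share a mark and a direction.} Let a bar denote projection onto the first three coordinates, and put $f_a(\theta):=\det(\bar\gamma(\theta),\bar\gamma'(\theta),\bar a)$. By Lemma \ref{normal}, $f_a$ is a small perturbation of $a_1\theta^2/2-a_2\theta+a_3$. Hence
\[
|f_a(\theta)|+|f_a'(\theta)|+|f_a''(\theta)|\sim|\bar a|\sim\|f_a\|_{C^2}\qquad(0\leq\theta\leq1).
\]
Split $\cA$ into $O(h^{-\kappa})$ sets with $h^2$-separated first coordinates. Then \eqref{pyz}, with $\delta=Ch^2$, gives $\int(\sum_a\chi_{f_a^\delta})^{3/2}\lessapprox\delta X$.

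The function $f_{\gamma(\theta')}$ has a double zero at $\theta'$. So if one point touches both $(a,\theta)$ and $(a',\theta)$, then $|f_a-f_{a'}|\leq\delta/2$ on $[\theta,\theta+h]$, for $C$ large. Let $\mu(a,\theta)$ be the number of such $a'\in\cA$. It follows that
\[
h\delta\sum_{a,\theta}\mu(a,\theta)^{1/2}\lessapprox\delta X .
\]
After discarding at most half of the marked pairs, one may therefore assume $\mu\lessapprox1$ on those which remain. In particular, a given mark and a given $\theta$ belong to $\lessapprox1$ remaining pairs.

\emph{Two marks almost determine a point.} Suppose that
\[
a-z_i=v_i\gamma(\theta_i)+O(\epsilon),\qquad a'-z_i=v_i'\gamma(\theta_i')+O(\epsilon)\qquad(i=1,2),
\]
where $|v_i|,|v_i'|\in[1,4]$, the parameters lie in $[-1,2]$, both $|\theta_1-\theta_2|$ and $|\theta_1'-\theta_2'|$ are $\gtrsim\vartheta$, and $\epsilon\ll\vartheta^3$. Then
\begin{equation}\label{four}
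v_1\gamma(\theta_1)-v_2\gamma(\theta_2)-v_1'\gamma(\theta_1')+v_2'\gamma(\theta_2')=O(\epsilon).
\end{equation}
Consider the functional $\det(\gamma[\theta_1],\gamma[\theta_1,\theta_2],\gamma[\theta_1,\theta_2,\theta_2'],\,\cdot\,)$, formed from divided differences. By Lemma \ref{normal} it is bounded, and its modulus at $\gamma(\theta)$ is comparable to $|\theta-\theta_1||\theta-\theta_2||\theta-\theta_2'|$. Applying it to \eqref{four} shows that $\theta_1'$ is within $O(\epsilon/\vartheta^2)$ of $\theta_1$ or $\theta_2$. The same holds for $\theta_2'$. Thus $(\theta_1',\theta_2')$ is within $O(\epsilon/\vartheta^2)$ of $(\theta_1,\theta_2)$ or $(\theta_2,\theta_1)$. In either case the first two coordinates of \eqref{four} determine $v_1'$ up to $O(\epsilon/\vartheta^3)$. Hence $a'$ is confined to two balls of radius $O(\epsilon/\vartheta^3)$.

\emph{Two counts.} Partition $\R^4$ into cells of side $\Delta:=h^{1/8}$. By pigeonholing, there are dyadic numbers $k$ and $e$ such that $\gtrapprox X/h$ of the remaining pairs $(a,\theta)$ have the following property. The cell containing the mark of $(a,\theta)$ contains between $k$ and $2k$ points of $\mathcal Z$, and it contains the marks of between $e$ and $2e$ remaining pairs with the same $a$. Keep only these pairs.

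There are $\gtrapprox X$ points $a$ with $\gtrapprox1/h$ pairs each. The marks belonging to one $a$ lie within $O(h^2)$ of a bounded two-dimensional piece of cone, so they occupy $O(\Delta^{-2})$ cells. Hence $eh\gtrapprox\Delta^2=h^{1/4}$.

First count the triples $(a,\theta_1,\theta_2)$ for which both pairs are kept and $|\theta_1-\theta_2|\geq h^{C\kappa}$. For suitable $C$ there are $\gtrapprox Xh^{-2}$ of them. The cells of the two marks can be chosen in $\lessapprox(X/k)^2$ ways. The preceding step, with $\epsilon=\Delta$, then confines $a$ to two balls of radius $\lessapprox\Delta$. By the hypothesis on $\cA$ this leaves $\lessapprox\Delta h^{-2}$ choices of $a$, each with $O(e^2)$ choices of $(\theta_1,\theta_2)$. Thus $Xh^{-2}\lessapprox(X/k)^2\Delta h^{-2}e^2$, and so
\begin{equation}\label{upper}
k^2\lessapprox\Delta Xe^2\lessapprox\Delta(e/h)^2 .
\end{equation}

Next count the triples for which the two marks lie in the same cell and $|\theta_1-\theta_2|\geq eh/4$. There are $\gtrapprox Xe/h$ of them. The two marks can be chosen in $\lessapprox Xk$ ways. The preceding step, with $\epsilon=h^2$ and $\vartheta=eh$, leaves $O(1)$ choices of $(\theta_1,\theta_2)$, because $\epsilon/\vartheta^2\leq h$. There are then $\lessapprox1$ choices of $a$. Hence $e/h\lessapprox k$.

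Together with \eqref{upper} this gives $1\lessapprox\Delta=h^{1/8}$, which is false when $\kappa$ and $h$ are small.
\end{proof}

\end{document}
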